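\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}
\newtheorem{question}[prop]{Question}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\un}{{\bf 1}}
\newcommand{\nh}{\widehat{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniform rigidity of cone-manifolds with angles less than $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There is a universal $\eps>0$ with the following property. If two hyperbolic cone 3-manifolds of finite volume have the same cone angles, all less than $2\pi$, and are $(1+\eps)$-bi-Lipschitz equivalent, then their holonomy representations are conjugate. The singular locus can be any graph, and it can run into the cusps. The constant does not depend on the topology, the angles, the volume or the distances between singular edges. The same holds for the rotational holonomy of closed Euclidean cone-manifolds.

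We deduce a uniform rigidity theorem for polyhedral metrics, and the absence of angle-preserving deformations of cone-manifolds with singular cusps, such as the doubles of hyperbolic manifolds with ideal polyhedral boundary.

\begin{center}{\bf R\'esum\'e}\end{center}

Il existe une constante universelle $\eps>0$ telle que deux vari\'et\'es coniques hyperboliques de dimension 3 et de volume fini, de m\^emes angles inf\'erieurs \`a $2\pi$, et \'equivalentes par un hom\'eomorphisme $(1+\eps)$-bilipschitzien, ont des holonomies conjugu\'ees. Le lieu singulier est un graphe quelconque. On obtient un analogue euclidien et des applications aux m\'etriques poly\'edrales.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{From polyhedral boundaries to cone-manifolds}

Schlenker \cite{S} proved that a hyperbolic 3-manifold with incompressible boundary, locally modelled on an ideal polyhedron, is determined by its dihedral angles. The double of such a manifold is a cone-manifold with angles less than $2\pi$, singular along geodesics which join cusps. The last section of \cite{S} suggests that infinitesimal rigidity should hold for cone-manifolds of this kind.

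Much of what was asked there about convex boundaries is now known. Dular and Schlenker showed that a convex co-compact manifold is determined by the induced metric on the boundary of its convex core \cite{DS2} and, if it is not Fuchsian, by the bending lamination \cite{DS1}. Stoker's problem for compact convex polyhedra was solved by Wang and Xie \cite{WX} in Euclidean space, and by Li and Xiang \cite{LX} in $H^3$. For cone-manifolds, which need not have a mirror symmetry, the corresponding question is open.

\begin{question}\label{q:global}
Is a hyperbolic cone 3-manifold with angles less than $2\pi$ determined by its topological type and its cone angles?
\end{question}

The two basic results on it are the following.

\begin{thm}[Kojima \cite{Ko}, Weiss \cite{We1}]\label{tm:kojima}
For closed cone-manifolds with angles at most $\pi$, the answer is positive.
\end{thm}

\begin{thm}[Hodgson--Kerckhoff \cite{HK}, Mazzeo--Montcouquiol \cite{MM}, Weiss \cite{We2}]\label{tm:local}
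A closed hyperbolic cone 3-manifold with angles less than $2\pi$ is locally determined by its angles.
\end{thm}

Theorem \ref{tm:kojima} is proved by decreasing the angles. Beyond $\pi$ this method breaks down, because singular edges can collide \cite{Yo}. Theorem \ref{tm:local} comes from an infinitesimal statement and the inverse function theorem. It gives no control on the size of the neighborhood in which uniqueness holds. For instance it does not exclude pairs of different structures with equal angles which get closer and closer as two edges approach each other, or as the singular locus becomes dense.

\subsection{Uniform rigidity}

We show that, for the holonomy, uniqueness holds on a neighborhood of universal size. Only the distortion of lengths enters its definition.

\begin{df}
A hyperbolic (resp.\ Euclidean) {\bf cone-manifold} is a complete length space $M$, homeomorphic to a connected oriented 3-manifold, in which each point has a neighborhood isometric to a ball around the apex of the hyperbolic (resp.\ Euclidean) cone over a spherical cone-surface homeomorphic to $S^2$. We always suppose that the cone angles are in $(0,2\pi)$ and that the volume is finite.
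\end{df}

The singular locus is a locally finite geodesic graph $\Sigma$. We call $V$ its set of vertices, and $N=M\setminus\Sigma$ the regular part. The holonomy is a representation of $\pi_1N$.

\begin{df}
An {\bf $\eps$-equivalence} between two cone-manifolds is an orientation-preserving $(1+\eps)$-bi-Lipschitz homeomorphism which sends singular graph to singular graph, vertices to vertices, and each edge to an edge with the same cone angle.
\end{df}

\begin{thm}\label{tm:main}
There is a universal constant $\eps>0$ such that, if $f:M_0\to M_1$ is an $\eps$-equivalence between hyperbolic cone-manifolds with holonomies $\rho_0$ and $\rho_1$, then $\rho_0$ and $\rho_1\circ f_*$ are conjugate in $\mathrm{PSL}(2,\C)$.
\end{thm}

In the Euclidean case the lengths can vary, and Stoker's problem concerns the rotational part of the holonomy.

\begin{thm}\label{tm:euclid}
There is a universal constant $\eps>0$ such that $\eps$-equivalent closed Euclidean cone-manifolds have conjugate rotational holonomies in $\mathrm{SO}(3)$.
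\end{thm}

\subsection{Polyhedral metrics and singular cusps}

Here are two situations in which the holonomy gives back the metric.

\begin{cor}\label{cr:poly}
Let $M_0$ and $M_1$ be hyperbolic cone-manifolds, glued in the same pattern from finitely many convex polyhedra with finite or ideal vertices. Suppose that the total angle around each edge is less than $2\pi$ and is the same in $M_0$ and $M_1$. If there is a $(1+\eps)$-bi-Lipschitz homeomorphism respecting the cells, with $\eps$ as in theorem \ref{tm:main}, then corresponding polyhedra are isometric.
\end{cor}

There is no restriction on the number, the size or the shape of the polyhedra.

\begin{cor}\label{cr:path}
Let $(g_t)_{t\in[0,1]}$ be hyperbolic cone metrics on $(M,\Sigma)$ with the same angles. Suppose that the family is smooth on $[0,1]\times N$, with $|\partial_tg_t|_{g_t}$ bounded. Then the $(M,g_t)$ are all isometric.
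\end{cor}

This applies to singular cusps, which are not covered by theorem \ref{tm:local}. It gives the rigidity suggested in \cite{S}, for actual rather than first-order deformations.

We do not answer question \ref{q:global}: the constant $\eps$ is small, and we do not compute it. Outside the two corollaries, our conclusion concerns the holonomy and not the isometry class.

\subsection{The method}

An $\eps$-equivalence gives no bound on the difference of the two Levi-Civita connections, so the problem is not a perturbation of its linearization. We work instead with the bundle of homomorphisms between the two spinor bundles. Its Dirac operator is familiar from scalar curvature comparison \cite{Ll,GS} and from \cite{WX}. It is essentially self-adjoint, and this is where the equality of the angles is used.

The main observation is that this bundle carries a second first-order operator, built from both metrics, which is {\it antisymmetric}. It yields identities in which the distortion is never differentiated. They imply that the resolvent of the Dirac operator almost preserves a certain line bundle, at every scale. This plays the role of the rigidity estimates of John \cite{Jo} and of Friesecke, James and M\"uller \cite{FJM} for maps between Euclidean domains. An induction on the scale, which crosses the edges and then the vertices, produces an almost parallel section.

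In the hyperbolic case we correct this section by solving a semilinear Dirac equation. We then show that the solution is parallel for the flat Killing connection (see \cite{Mi}). This last step rests on a form of the Weitzenb\"ock identity of Calabi, Weil and Hodgson--Kerckhoff which involves two metrics.

\subsection{Plan of the paper}

Section 2 collects known analytic facts. The operators are introduced in section 3, and the resolvent estimate is proved in section 4. Section 5 contains the induction and the proof of theorem \ref{tm:euclid}. Theorem \ref{tm:main} is proved in section 6, and the corollaries in section 7.

\section{Analysis on cone-manifolds}

Since we will rescale, we let the curvature of the regular part be $-\kappa$, with $0\leq\kappa\leq1$. The letter $C$ and the symbol $O(\cdot)$ refer to universal constants unless we say otherwise, and $\eps$ is always small.

\subsection{Sobolev spaces}

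For a bundle over $N$ with a metric connection, $H^1$ is the space of sections with $\psi,\nabla\psi\in L^2$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product. Smooth sections with compact support in $N$ are dense in $H^1$. Indeed one can truncate $|\psi|$, cut off at infinity since $M$ is complete, and cut off near $\Sigma$ since a graph has zero capacity. For functions, $H^1$ is thus the usual Sobolev space of $M$.

The space $M$ has curvature at least $-\kappa$ in the sense of Alexandrov \cite{BGP}. Hence the Bishop--Gromov inequality holds, and gives
\begin{equation}\label{eq:BG}
\vol B(x,Lr)\leq CL^3e^{2\sqrt\kappa Lr}\vol B(x,r)\qquad(L\geq1).
\end{equation}
Together with the Poincar\'e inequality \cite{KMS} it implies, see \cite{HaK}, the Sobolev inequality
\begin{equation}\label{eq:sob}
\Big(\frac1{\vol B}\int|u|^6\Big)^{1/3}\leq\frac C{\vol B}\int\big(r^2|\nabla u|^2+|u|^2\big)
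\end{equation}
for $u\in H^1$ supported in a ball $B$ of radius $r\leq4$. By Kato's inequality it also holds for sections.

We will use the uniformly local norms
$$[u]_p=\sup_{x\in M}\Big(\frac1{\vol B(x,1)}\int_{B(x,1)}|u|^p\Big)^{1/p}.$$
For $r\leq1$, any subset of $M$ is covered by balls of radius $r$, centered in it, whose doubles have universally bounded overlap. So a bound on the averages of $|u|$ over all balls of radius $r$ gives the same bound, up to a factor $C$, over larger balls and against exponential weights. For the same reason $[u]_p<\infty$ implies $u\in L^p$, the volume being finite, and (\ref{eq:sob}) with H\"older's inequality gives
\begin{equation}\label{eq:form}
[u]_6\leq C([u]_2+[\nabla u]_2),\qquad\int|W|\,|u|^2\leq C\,[W]_{3/2}\,\|u\|_{H^1}^2.
\end{equation}

\subsection{The scalar resolvent}

\begin{lemma}\label{lm:green}
There is a universal $\kappa_0\in(0,1/400]$ such that, if $\kappa\leq\kappa_0$ and $h$ is supported in $B(x,2)$ with $|h|\leq1$, then $\omega=(1-\Delta)^{-1}h$ satisfies $|\omega|+|\nabla\omega|\leq Ce^{-d(x,\cdot)/2}$.
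\end{lemma}

\begin{proof}
The space $M$ satisfies the condition $\mathrm{RCD}^*(-2\kappa,3)$ \cite{Pe,ZZ,KMS}. By \cite{JLZ} and scaling, its heat kernel satisfies
$$p_t(y,z)+\sqrt t\,|\nabla_yp_t(y,z)|\leq\frac C{\vol B(y,\sqrt t)}\exp\Big(-\frac{d(y,z)^2}{5t}+C\kappa t\Big).$$
Let $d$ be the distance to $B(x,2)$. Using (\ref{eq:BG}) we get $|e^{t\Delta}h|+\sqrt t\,|\nabla e^{t\Delta}h|\leq Ce^{C\kappa t-d^2/6t}$. Choose $\kappa_0$ with $C\kappa_0\leq1/4$, integrate against $e^{-t}dt$, and use that $t/2+d^2/6t\geq d/2$.
\end{proof}

\subsection{Smoothing the equivalence}

After replacing $\eps$ by $C\eps$, we can suppose that an $\eps$-equivalence $f$ is a diffeomorphism between the regular parts. This is standard. On a small regular ball of radius $s$, $f$ is within $C\eps s$ of an isometry \cite{Jo}. Mollify $f$ by centers of mass \cite{Ka}, at a slowly varying scale which is much smaller than the injectivity radius and the distance to $\Sigma$. The differential of the new map is within $C\eps$ of an isometry. This map is a proper local diffeomorphism homotopic to $f$, hence a diffeomorphism, and it extends by $f$ over $\Sigma$.

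From now on we use $f$ to identify $M_0$ and $M_1$. So we have two cone metrics $g_0,g_1$ on $(M,\Sigma)$, smooth on $N$, with the same curvature and the same angles, and
$$g_1=g_0(A\,\cdot,A\,\cdot),\qquad A=A^*=\mathrm{Id}+O(\eps).$$
Norms and distances refer to $g_0$ unless otherwise stated. Nothing is assumed on $\nabla A$.

\section{Three first-order operators}

\subsection{The bundle}

Let $\cH=\R\oplus TN$ be the bundle of quaternions, with $XY=-g_0(X,Y)+X\times Y$ for tangent vectors. Call $P$ and $Q$ the projections on $\R$ and on $TN$. Let $\nabla^0$ be the Levi-Civita connection of $g_0$, and $\nabla^1$ that of $g_1$, transported by the isometry $A:(TN,g_1)\to(TN,g_0)$. Then $\nabla^1=\nabla^0+[\gamma,\cdot]$ for a $TN$-valued 1-form $\gamma$. We give $\cH$ the metric connection
$$\nabla\psi=\nabla^0\psi-\psi\gamma.$$
For vector fields $X,Y$, we have
\begin{equation}\label{eq:leibniz}
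\nabla(X\psi Y)=(\nabla^0X)\psi Y+X(\nabla\psi)Y+X\psi\,\nabla^1Y,\qquad d^{\nabla^0}\mathrm{Id}=0,\qquad d^{\nabla^1}A=0.
\end{equation}
The last two equations express that the torsions vanish. If $S_0,S_1$ are the spinor bundles of $g_0,g_1$ for the same spin structure on $N$, then $\cH\otimes\C=\mathrm{Hom}(S_1,S_0)$ as bundles with connection. The complex unit $i$ commutes with the quaternions.

At a given point, let $(e_1,e_2,e_3)$ be a direct orthonormal basis with $Ae_j=\lambda_je_j$. For $(j,k,l)$ in cyclic order, the curvature of $\nabla$ is
\begin{equation}\label{eq:curv}
R(e_j,e_k)\psi=\frac\kappa2\,(e_l\psi-\lambda_j\lambda_k\,\psi e_l).
\end{equation}
We also note that
\begin{equation}\label{eq:casimir}
\sum_je_j(e_j\psi-\psi e_j)=-4Q\psi.
\end{equation}

Let $\beta$ be a 1-form with values in $\cH$ or $\cH\otimes\C$. Write $\beta_j=\beta(e_j)=p_j+a_j$, with $p_j$ scalar and $a_j=\sum_ka_{jk}e_k$, and set
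\begin{equation}\label{eq:parts}
p=\sum p_je_j,\qquad\tau=\sum a_{jj},\qquad v=\sum e_j\times a_j.
\end{equation}
Thus $|p|=|P\beta|$, while $|\tau|+|v|\leq C|Q\beta|$. We define three contractions, and compute them with the quaternion relations:
\begin{align}
L\beta&=\sum_je_j\beta_j=p-\tau+v,\label{eq:L}\\
L'\beta&=\sum_j\lambda_j^{-1}\beta_je_j=p-\tau-v+O(\eps|\beta|),\label{eq:Lp}\\
K\beta&=\frac12\sum_{j,k,l}\epsilon_{jkl}\,\lambda_k\,e_j\beta_le_k=p+\tau+O(\eps|\beta|).\label{eq:K}
\end{align}
Here $\epsilon_{jkl}$ is the sign of the permutation. The three operators are
$$D=L\nabla,\qquad D'=L'\nabla,\qquad E=K\nabla.$$
The first is the Dirac operator of $g_0$ twisted by $S_1^*$. Up to quaternionic conjugation and sign, the second is obtained from it by exchanging the two metrics.

\begin{lemma}\label{lm:ibp}
\begin{enumerate}
\item On $H^1$, $D$ is symmetric and $E$ is antisymmetric.
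\item $D^2=\nabla^*\nabla+\cR$, with $\cR=-2\kappa Q+O(\eps\kappa)$.
\item If $\beta$ and $d^\nabla\beta$ are in $L^2$ and $\xi\in H^1$, then $|(L\beta,D\xi)-(\beta,\nabla\xi)|\leq C\|d^\nabla\beta\|\,\|\xi\|$.
\end{enumerate}
The statements on $L$ and $D$ also hold for $L'$ and $D'$, with the metric $g_1$.
\end{lemma}

\begin{proof}
By density we can use test sections with compact support in $N$. The symmetry of $D$ is standard. The endomorphism $\psi\mapsto X\psi Y$ is symmetric, since left and right multiplications by vectors are antisymmetric and commute. By (\ref{eq:leibniz}), the differential of the 2-form
$$(X,Y)\mapsto\la X\psi\,AY-Y\psi\,AX,\ \phi\ra$$
is therefore $2(\la E\psi,\phi\ra+\la\psi,E\phi\ra)$ times the volume form. This proves the first point.

Integration by parts gives
$$(L\beta,D\xi)-(\beta,\nabla\xi)=\Big(\sum_{j<k}e_je_k\,d^\nabla\beta(e_j,e_k),\ \xi\Big),$$
which proves the third point. The second is the case $\beta=\nabla\psi$, by (\ref{eq:curv}) and (\ref{eq:casimir}).
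\end{proof}

In particular $\|\psi\|_{H^1}\leq C(\|D\psi\|+\|\psi\|)$ for $\psi\in H^1$, and likewise for $D'$.

\subsection{Self-adjointness}

\begin{prop}\label{pr:sa}
With domain $H^1$, $D$ is self-adjoint for $g_0$, and $D'$ is self-adjoint for $g_1$.
\end{prop}

\begin{proof}
By symmetry we only consider $D$. It is closed, so we must show that an $L^2$ solution of $D\phi=\pm i\phi$ on $N$ vanishes. Such a solution is smooth on $N$. In this proof the constants need not be universal.

{\it Edges.} Near a point of an edge of angle $\alpha$, each of the two metrics is conformal to the flat metric $dr^2+r^2d\vartheta^2+dz^2$, $\vartheta\in\R/\alpha{\bf Z}$, in its own coordinates. The conformal factors are positive and Lipschitz. So the connections of $S_0$ and $S_1$ differ by bounded 1-forms from flat unitary connections.

These flat connections have conjugate monodromies around the edge. Both monodromies lift a rotation of angle $\alpha$, and the lift only depends on whether the spin structure extends across the edge. This is the same in the two coordinate systems: the spin structure of a ball is read on a framed knot from the parity of its self-linking number, which is a topological invariant.

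Up to a positive factor and a bounded term, $D$ is thus the Dirac operator of the flat cone twisted by its own spinor bundle. Its part transverse to the edge separates into operators $\partial_r-\nu/r$ on $L^2(dr)$, with
$$\nu\in\pm\frac12+\frac{2\pi}\alpha\,{\bf Z}.$$
Since $\alpha\leq2\pi$ we have $|\nu|\geq1/2$, and then $\partial_r-\nu/r$ has a unique closed extension \cite{BS}. Let $\zeta$ be a Lipschitz function supported near our point. Convolution in $z$ and truncation of the Fourier series in $\vartheta$ approximate $\zeta\phi$ in the graph norm. By the uniqueness of the closed extensions, $\zeta\phi$ is then a graph limit of sections with compact support in $N$. Hence $\phi$ is locally in $H^1$ on $M\setminus V$.

{\it Vertices.} If $L\beta=0$ then $|\beta_1|^2\leq\frac23|\beta|^2$ in any orthonormal basis. Since $\nabla\phi$ is within $C|\phi|$ of the kernel of $L$,
$$|\nabla|\phi||^2\leq\tfrac57|\nabla\phi|^2+C|\phi|^2.$$
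Moreover $\Delta|\phi|^2\geq2|\nabla\phi|^2-C|\phi|^2$ by lemma \ref{lm:ibp}. So $u=(1+|\phi|^2)^{3/10}$ satisfies $\Delta u\geq-Cu$ on $N$, and weakly on $M\setminus V$ by the first step.

Let $r$ be the distance to a vertex. As $u\in L^{10/3}$, the mean value inequality, which follows from (\ref{eq:sob}), gives $u\leq Cr^{-9/10}$. For $0<s<1$ the function $r^{-s}$ is a positive strict supersolution of $\Delta+C$ near the vertex. By the maximum principle, $u\leq C'r^{-1/10}+cr^{-19/20}$ there, for a fixed $C'$ and every $c>0$. Thus $|\phi|=O(r^{-1/6})$.

It follows from this and from completeness that there are Lipschitz functions $\zeta_n$ with compact support in $M\setminus V$ and values in $[0,1]$, tending to $1$, with $\|\,|\nabla\zeta_n|\,\phi\|\to0$. Since $\zeta_n\phi\in H^1$, the number $(D(\zeta_n\phi),\zeta_n\phi)$ is real. So $\|\zeta_n\phi\|\leq\|\,|\nabla\zeta_n|\,\phi\|$, and $\phi=0$.
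\end{proof}

\begin{cor}\label{cr:weight}
For $m\in\{1,2\}$, the operators $D\pm im:H^1\to L^2$ are bijective. If $\chi\in H^1$ and $\omega=e^{-(m-1/2)d(x,\cdot)}$, then
$$\|\omega\chi\|_{H^1}\leq C\,\|\omega\,(D\pm im)\chi\|.$$
\end{cor}

\begin{proof}
We have $m\|\omega\chi\|\leq\|(D\pm im)(\omega\chi)\|\leq\|\omega(D\pm im)\chi\|+(m-\frac12)\|\omega\chi\|$. This bounds $\|\omega\chi\|$, and then $\|D(\omega\chi)\|$.
\end{proof}

\section{The resolvent almost preserves the scalars}

When $g_0=g_1$, the operator $D^2$ is the Hodge Laplacian on functions and 1-forms, and it commutes with $P$. In general $\nabla P$ is not controlled. The next lemma shows that something remains of this commutation.

\begin{lemma}\label{lm:key}
Let $y\in L^2$ be a real function, seen as a section of $\cH$, and let $\psi=(1+D^2)^{-1}y$. Then
$$\|Q\psi\|^2+\|Q\nabla\psi\|^2\leq C\eps\,\|y\|^2.$$
\end{lemma}

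\begin{proof}
For a real section $\xi\in H^1$, call $p_\xi,\tau_\xi,v_\xi$ the quantities (\ref{eq:parts}) for $\beta=\nabla\xi$. By lemma \ref{lm:ibp}, both $\|D\xi\|^2$ and $\|D'\xi\|^2$ are equal to $\|\nabla\xi\|^2-2\kappa\|Q\xi\|^2+O(\eps\|\xi\|^2_{H^1})$. Taking the difference and the sum, and using (\ref{eq:L}) and (\ref{eq:Lp}), we find
\begin{align}
(p_\xi,v_\xi)&=O(\eps\|\xi\|_{H^1}^2),\label{eq:diff}\\
\|Q\nabla\xi\|^2&=\|\tau_\xi\|^2+\|v_\xi\|^2+2\kappa\|Q\xi\|^2+O(\eps\|\xi\|_{H^1}^2).\label{eq:sum}
\end{align}

Let $\phi=D\psi$. By proposition \ref{pr:sa}, $\psi$ and $\phi$ are both in $H^1$, with norms at most $C\|y\|$. Since $y=\psi+D\phi$, $D$ is symmetric and $E$ is antisymmetric,
\begin{equation}\label{eq:key}
(y,(D+E)\phi)=((D-E)\psi,D\psi)+(D\phi,(D+E)\phi).
\end{equation}
We evaluate the three terms up to $O(\eps\|y\|^2)$, using (\ref{eq:L}), (\ref{eq:K}) and (\ref{eq:diff}). The left side vanishes, because $y$ is scalar while $2p_\phi+v_\phi$ is a vector. The first term on the right is $2\|\tau_\psi\|^2+\|v_\psi\|^2$. The second is $\|p_\phi+v_\phi\|^2+\|p_\phi\|^2$, and $p_\phi+v_\phi=QD\phi=-Q\psi$. Therefore
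$$\|\tau_\psi\|^2+\|v_\psi\|^2+\|Q\psi\|^2\leq C\eps\|y\|^2,$$
and (\ref{eq:sum}) gives the result.
\end{proof}

We need a local version for bounded data.

\begin{lemma}\label{lm:local}
There is a universal function $\delta=\delta(\eps)\geq\eps$, tending to $0$ with $\eps$, with the following property. Let $\kappa\leq\kappa_0$, let $y$ be a real function with $|y|\leq1$, and let $\psi=(1+D^2)^{-1}y$. Then
$$|\psi|\leq2,\qquad[D\psi]_6\leq C,\qquad[Q\psi]_2+[Q\nabla\psi]_2\leq\delta.$$
\end{lemma}

\begin{proof}
We have $\nabla^*\nabla\psi+(1+\cR)\psi=y$ with $1+\cR\geq1/2$. Testing with $(1-2/|\psi|)_+\psi$ gives $|\psi|\leq2$.

Fix $x$ and let $\omega=e^{-d(x,\cdot)/2}$. Write $1+D^2=(D+i)(D-i)$, and apply corollary \ref{cr:weight} to $(D-i)\psi$ and then to $\psi$. For any $y\in L^2$ this gives
\begin{equation}\label{eq:weighted}
\|\omega\psi\|_{H^1}+\|\omega D\psi\|_{H^1}\leq C\|\omega y\|.
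\end{equation}
With (\ref{eq:BG}) and (\ref{eq:sob}), we get the bound on $[D\psi]_6$.

Now split $y$ into its parts inside and outside $B(x,\ell)$. Apply lemma \ref{lm:key} to the first and (\ref{eq:weighted}) to the second. By (\ref{eq:BG}), the mean of $|Q\psi|^2+|Q\nabla\psi|^2$ on $B(x,1)$ is at most $C(\eps e^\ell+e^{-\ell/2})$. It remains to take $e^\ell=\eps^{-1/2}$.
\end{proof}

\section{An almost parallel section}

For a section $\psi$, let $\rho(\psi)=\min(|\psi-1|,|\psi+1|)$. This section is devoted to the following statement.

\begin{prop}\label{pr:parallel}
For each $\eta>0$ there is $\eps>0$, depending only on $\eta$, such that if $\kappa\leq\kappa_0$ then $\cH$ has a section $\sigma\in H^1$ with
$$|\sigma|\leq1,\qquad[\nabla\sigma]_2+[\rho(\sigma)]_2\leq\eta.$$
\end{prop}

We will start from the section $1$ at a very small scale, and then alternately smooth and normalize it at larger and larger scales. Lemma \ref{lm:local} keeps the section almost scalar. The point is to prevent its norm from dropping.

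\subsection{From one scale to the next}

For $\psi\in H^1$ with $|\psi|\leq2$, set
$$S(\psi)=\{|\psi|<1/2\},\qquad\nu(\psi)=\frac\psi{\max(|\psi|,1/2)}.$$
By (\ref{eq:L}),
\begin{equation}\label{eq:grad}
|\nabla\psi|\leq|D\psi|+C|Q\nabla\psi|.
\end{equation}
Outside $S(\psi)$, only the part of $\nabla\psi$ orthogonal to $\psi$ contributes to $\nabla\nu(\psi)$, and the part of the section $1$ orthogonal to $\psi$ has norm $|Q\psi|/|\psi|$. So $\sigma=\nu(\psi)$ satisfies
\begin{equation}\label{eq:nu}
|\nabla\sigma|\leq C\Big(|Q\nabla\psi|+|D\psi|\big(|Q\psi|+\un_{S(\psi)}\big)\Big),\qquad1-|P\sigma|^2\leq\un_{S(\psi)}+4|Q\psi|^2.
\end{equation}

Given $x\in M$, we use the weighted mean
$$\mathrm{m}_x(u)=\frac1{\vol B(x,1)}\int e^{-d(x,\cdot)/2}\,u.$$
For $\kappa\leq\kappa_0$ it has total mass at most $C$, and mass at most $Ce^{-R/4}$ outside $B(x,R)$.

\begin{lemma}\label{lm:step}
Let $\theta>0$ be less than a universal constant, and suppose that $\delta\leq\theta^2$ and $\kappa\leq\kappa_0$. Let $y$ be a real function with $|y|\leq1$, and set
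$$\tilde\psi=(1+\theta^2D^2)^{-1}y,\qquad\sigma=\nu(\tilde\psi),\qquad\psi=(1+D^2)^{-1}P\sigma.$$
If $\mathrm{m}_x(\un_{S(\tilde\psi)})\leq\theta^{7/4}$, then $\vol(S(\psi)\cap B(x,1))\leq\theta^2\vol B(x,1)$.
\end{lemma}

\begin{proof}
Lemma \ref{lm:local} applies to $\psi$, and also to $\tilde\psi$ after rescaling the metrics. So, for the measure $\mathrm{m}_x$:
\begin{itemize}
\item $D\psi$ and $\theta D\tilde\psi$ have $L^6$ norm at most $C$;
\item $Q\psi$, $Q\nabla\psi$, $Q\tilde\psi$ and $\theta Q\nabla\tilde\psi$ have $L^2$ norm at most $C\delta$;
\item $Q\tilde\psi$, being bounded, has $L^3$ norm at most $C\delta^{2/3}$.
\end{itemize}
By (\ref{eq:grad}), (\ref{eq:nu}) and H\"older's inequality,
\begin{equation}\label{eq:holder}
\mathrm{m}_x\big(|\nabla\sigma|\,(1+|\nabla\psi|)\big)\leq\frac C\theta\Big(\delta^{2/3}+\mathrm{m}_x(\un_{S(\tilde\psi)})^{2/3}\Big)\leq C\theta^{1/6}.
\end{equation}

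Let $w=1-\la\psi,\sigma\ra$, which is in $H^1$. Test the equation of $\psi$ with $\omega\sigma$, where $\omega$ is a bounded Lipschitz function. This gives
$$\int\big(\omega w+\nabla\omega\cdot\nabla w\big)=\int\omega\Big(1-|P\sigma|^2+\la\cR\psi,\sigma\ra+\la\nabla\psi,\nabla\sigma\ra\Big)-\int\nabla\omega\cdot\la\psi,\nabla\sigma\ra.$$
Choose $\omega=(1-\Delta)^{-1}(\un_{B(x,2)}\operatorname{sign}w)$, so that the left side is the integral of $|w|$ on $B(x,2)$. We have $|\cR\psi|\leq C(|Q\psi|+\eps)$. By lemma \ref{lm:green}, (\ref{eq:nu}) and (\ref{eq:holder}), the right side is at most $C\theta^{1/6}\vol B(x,1)$.

For $0\leq j\leq4$, let $l_j=(9-j)/10$, let $B_j=B(x,2-j/4)$, and let
$$m_j=\vol\big(\{|\psi|<l_j\}\cap B_j\big)/\vol B(x,1).$$
As $w\geq1-|\psi|$, we have just shown that $m_0\leq C\theta^{1/6}$. We improve this by four steps of De Giorgi's iteration. Apply (\ref{eq:sob}) to $\zeta\,(l_j-|\psi|)_+$, where $\zeta$ is a cut-off between $B_{j+1}$ and $B_j$. By (\ref{eq:grad}) and the $L^6$ bound on $D\psi$,
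$$m_{j+1}^{1/6}\leq C\big(\delta+m_j^{1/3}\big).$$
Hence $m_4\leq C(\delta^6+m_0^{16})\leq C\theta^{8/3}$, which is at most $\theta^2$ for small $\theta$.
\end{proof}

The exponent $7/4$ is less than the codimension of $\Sigma$. This is what will allow us to cross the singular locus.

\subsection{The induction}

\begin{proof}[Proof of proposition \ref{pr:parallel}]
Choose $\theta$ small in terms of $\eta$, and then $\eps$ with $\delta\leq\theta^2$. Let $r_k=\theta^k$ and $R=\theta^{-1/20}$. For each $n$, define sections $\psi_n^n,\psi^n_{n-1},\dots,\psi^n_0$ by
$$\psi^n_n=(1+r_n^2D^2)^{-1}1,\qquad\psi^n_k=(1+r_k^2D^2)^{-1}P\nu(\psi^n_{k+1}).$$
Say that a point $x$ is {\it $(k,n)$-good} if
$$\vol\big(S(\psi^n_k)\cap B(x,r_k)\big)\leq\theta^2\vol B(x,r_k).$$
We apply lemma \ref{lm:step} to the metrics $r_k^{-2}g_0$ and $r_k^{-2}g_1$. For small $\theta$ we have $C(\theta^2+e^{-R/4}+R^3\theta^2)\leq\theta^{7/4}$, so we obtain:
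\begin{itemize}
\item[$(*)$] If the points of $B(x,Rr_k)$ are $(k+1,n)$-good, except for a set of volume at most $CR^3\theta^2\vol B(x,r_k)$, then $x$ is $(k,n)$-good.
\end{itemize}
Since $\sum_{j\geq k}r_j\leq2r_k$, repeated use of $(*)$ gives:
\begin{itemize}
\item[$(**)$] If all the points of $B(x,2Rr_k)$ are $(m,n)$-good, with $k<m\leq n$, then $x$ is $(k,n)$-good.
\end{itemize}

For $Z$ equal to $\Sigma$, $V$ or $\emptyset$, consider the following property.
\begin{itemize}
\item[$\mathcal P(Z)$:] For every $k$ and every compact set $F$ at distance more than $2Rr_k$ from $Z$, all the points of $F$ are $(k,n)$-good when $n$ is large enough.
\end{itemize}

We first prove $\mathcal P(\Sigma)$. Let $F'\subset N$ be compact, and let $\zeta:N\to[0,1]$ be smooth, compactly supported and equal to $1$ near $F'$. By the maximum principle used in lemma \ref{lm:local},
$$(1+r^2D^2)^{-1}\zeta-\zeta=-r^2(1+r^2D^2)^{-1}D^2\zeta$$
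tends uniformly to $0$ with $r$. By (\ref{eq:weighted}), rescaled, the quadratic mean of $(1+r^2D^2)^{-1}(1-\zeta)$ on $B(x,r)$ tends to $0$, uniformly for $x\in F'$. So the points of $F'$ are $(n,n)$-good for large $n$, and $(**)$ gives $\mathcal P(\Sigma)$.

Now let $(Z,Z')$ be $(\Sigma,V)$ or $(V,\emptyset)$. We show that $\mathcal P(Z)$ implies $\mathcal P(Z')$. Let $F'$ be compact and disjoint from $Z'$. For $x\in F'$, let $T_x$ be the set of points of $B(x,Rr_m)$ at distance less than $3Rr_{m+1}$ from $Z$.

If $T_x$ is not empty, it is contained in $B(z,3Rr_m)$ for some $z\in Z$ with $d(x,z)\leq2Rr_m$. When $m$ is large enough, depending on $F'$, the ball $B(z,4Rr_m)$ is a cone over the link of $z$, and it meets $Z$ along a diameter or at its center only. Hence
$$\vol T_x\leq C\theta^2\vol B(z,3Rr_m)\leq CR^3\theta^2\vol B(x,r_m),$$
with a universal $C$. Fix such an $m$. By $\mathcal P(Z)$, for large $n$ the points of $B(x,Rr_m)\setminus T_x$ are $(m+1,n)$-good for all $x\in F'$. By $(*)$, the points of $F'$ are then $(m,n)$-good. As $m$ can be taken arbitrarily large, $(**)$ gives $\mathcal P(Z')$.

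So $\mathcal P(\emptyset)$ holds. Let $\sigma^n=\nu(\psi^n_0)$. We have $\rho(\sigma^n)^2\leq2(1-|P\sigma^n|^2)$. By (\ref{eq:nu}), lemma \ref{lm:local} and H\"older's inequality, the mean of $|\nabla\sigma^n|^2+\rho(\sigma^n)^2$ on any given unit ball is at most $C\theta^{4/3}$ for large $n$. A subsequence converges almost everywhere, and weakly in $H^1$ on compact subsets of $N$. The limit $\sigma$ satisfies $|\sigma|\leq1$ and $[\nabla\sigma]_2+[\rho(\sigma)]_2\leq C\theta^{2/3}\leq\eta$. It is in $H^1$ because the volume is finite.
\end{proof}

\subsection{The Euclidean case}

\begin{proof}[Proof of theorem \ref{tm:euclid}]
Here $\kappa=0$. So proposition \ref{pr:parallel}, with $\eta=1/2$, applies to $r^{-2}g_0$ and $r^{-2}g_1$ for every $r$. When $r$ exceeds the diameter, it gives a section $\sigma_r$ with
$$|\sigma_r|\leq1,\qquad\|\sigma_r\|\geq\tfrac12(\vol M)^{1/2},\qquad\|\nabla\sigma_r\|\leq r^{-1}(\vol M)^{1/2}.$$
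As $r\to\infty$, a subsequence converges in $L^2$ to a non-zero parallel section $\sigma$. By (\ref{eq:leibniz}), the map $Y\mapsto\sigma\,(AY)\,\sigma^{-1}$ is a parallel, orientation-preserving isometry from $(TN,g_1)$ to $(TN,g_0)$. It conjugates the rotational holonomies.
\end{proof}

\section{The hyperbolic case}

We now take $\kappa=1$, and work in $\cH\otimes\C$ with its Hermitian metric. Proposition \ref{pr:parallel} remains true for $\kappa=1$, by a rescaling with a universal factor.

\subsection{The flat connection}

On the spinor bundle of a hyperbolic 3-manifold, the Killing connection $\nabla_X+\frac i2X$ is flat. With the appropriate orientation convention, its monodromy is a lift of the holonomy to $\mathrm{SL}(2,\C)$. The induced flat connection on $\mathrm{Hom}(S_1,S_0)$ is
$$\nh=\nabla+B,\qquad B_X\psi=\frac i2\,(X\psi-\psi\,AX).$$
Each $B_X$ is Hermitian. Let $\psi^\dagger$ be the quaternionic conjugate, extended complex-linearly, so that $\psi\psi^\dagger=\det\psi$. To prove theorem \ref{tm:main} we need a section with $\nh\psi=0$ and $\det\psi\neq0$. By (\ref{eq:casimir}),
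\begin{equation}\label{eq:KD}
L\nh\psi=D\psi-2iQ\psi+O(\eps|\psi|).
\end{equation}

\subsection{A choice of gauge}

Let $t\in(0,1)$, and let $G:\C\to\C$ be the nearest point projection on the disk $\{|z|\leq t\}$.

\begin{lemma}\label{lm:gauge}
Let $t,\mu\in(0,1)$. If $\eps$ is small enough in terms of $t$ and $\mu$, there is $\psi\in H^1$ such that
\begin{equation}\label{eq:gauge}
L\nh\psi=i\,G(\det\psi-1)\,\psi
\end{equation}
and $[\rho(\psi)]_2\leq\mu$. Moreover $|\psi|\leq C$, where $C$ does not depend on $t$ or $\mu$.
\end{lemma}

\begin{proof}
Let $\sigma$ be given by proposition \ref{pr:parallel}, and write $\psi=\sigma+\chi$. By (\ref{eq:KD}), equation (\ref{eq:gauge}) reads $(D-2i)\chi=\Phi(\chi)$, with
$$\Phi(\chi)=-L\nh\sigma+i\big(G(\det\psi-1)\psi-2P\chi\big)+U\chi,$$
where $U$ is an endomorphism of norm $O(\eps)$. The map $\psi\mapsto G(\det\psi-1)\psi$ has linear growth. It vanishes at $\pm1$ and is smooth near those points, with differential $2P$. So, with a constant depending only on $t$,
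$$|\Phi(\chi)|\leq C_t\big(|\nabla\sigma|+\rho(\sigma)+\eps+|\chi|^2\big).$$
Corollary \ref{cr:weight} with $m=2$, together with (\ref{eq:BG}), shows that $[\chi']_2+[\nabla\chi']_2\leq C[(D-2i)\chi']_2$ for $\chi'\in H^1$.

Consider the convex set $\mathcal K=\{\chi\in H^1:[\chi]_2+[\nabla\chi]_2\leq s\}$. It is compact in $L^2$, by Rellich's theorem on compact subsets of $N$, because it is bounded in $L^6$ and the volume is finite. By (\ref{eq:form}), $[\Phi(\chi)]_2\leq C_t(\eta+\eps+s^2)$ on $\mathcal K$. Choose first $s\leq\mu/2$ small, and then $\eta\leq\mu/2$ and $\eps$ small. Then $(D-2i)^{-1}\Phi$ maps $\mathcal K$ to itself. It is continuous in $L^2$, so it has a fixed point by Schauder's theorem.

The solution satisfies $|D\psi|\leq C|\psi|$. By lemma \ref{lm:ibp},
$$|(\nabla\psi,\nabla\xi)|\leq C\int|\psi|\,(|\nabla\xi|+|\xi|)\qquad\mbox{for all }\xi\in H^1.$$
Moser's iteration, with the test sections $\zeta^2\min(|\psi|,k)^{2p}\psi$ and the Sobolev inequality (\ref{eq:sob}), gives $|\psi|\leq C[\psi]_2\leq C$.
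\end{proof}

In the rest of this section $\psi$ is this solution, and
$$\beta=\nh\psi\in L^2,\qquad z=\det\psi-1,\qquad q=G(z).$$
The functions $z$ and $q$ are bounded and in $H^1$. Since $\nh$ is flat,
\begin{equation}\label{eq:closed}
d^\nabla\beta=-B\wedge\beta.
\end{equation}

\subsection{Three estimates}

We will show that $\beta=0$ by bounding each of its components by a small multiple of $\|\beta\|$. The first estimate says that the right side of (\ref{eq:gauge}) is negligible.

\begin{lemma}\label{lm:q}
If $\mu$ is less than a universal constant, then $\|q\|_{H^1}+\|L\beta\|\leq C\sqrt t\,\|\beta\|$.
\end{lemma}

\begin{proof}
The form $b=\beta\psi^\dagger$ takes values in $\mathrm{End}(S_0)$. For the flat connection $\nabla^0_X+\frac i2[X,\cdot]$ of this bundle, its differential is $-\beta\wedge\beta^\dagger$. Let $p,\tau,v$ be the quantities (\ref{eq:parts}) for $b$. Evaluate the differential on $(e_j,e_k)$, take the component along $e_l$, and sum over the cyclic triples $(j,k,l)$. This gives, in the weak sense on $N$,
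$$\operatorname{div}v+2i\tau=O(|\beta|^2).$$
We have $p=\frac12\nabla z$, and (\ref{eq:gauge}) says that $Lb=iq(1+z)$. By (\ref{eq:L}), $v=-\frac12\nabla z$ and $\tau=-iq(1+z)$. Therefore
$$-\Delta z+4q(1+z)=O(|\beta|^2).$$
Test this equation with $\bar q$, which is a bounded $H^1$ limit of functions with compact support in $N$. As $G$ is the projection on a convex set, $\mathrm{Re}(\nabla z\cdot\nabla\bar q)\geq|\nabla q|^2$. So
$$\|\nabla q\|^2+4\|q\|^2\leq Ct\,\|\beta\|^2+4\int|z|\,|q|^2.$$
Since $|z|\leq C\rho(\psi)$, the last term is at most $C\mu\|q\|^2_{H^1}$ by (\ref{eq:form}), and it can be absorbed. Finally $|L\beta|\leq C|q|$.
\end{proof}

The second estimate concerns the scalar part of $\beta$. Where $\psi$ is close to $\pm1$, this part is essentially the differential of $\det\psi$. The remaining set is small, but $\beta$ could concentrate on it, for instance along $\Sigma$. The operator $D'$ shows that $P\beta$ does not.

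\begin{lemma}\label{lm:scalar}
If moreover $\mu\leq t^2$ and $\eps\leq t$, then $\|P\beta\|\leq C\sqrt t\,\|\beta\|$.
\end{lemma}

\begin{proof}
Let $Z=\{\rho(\psi)>t/4\}$. Outside $Z$ we have $|z|<t$ and
$$\tfrac12\,dq=\tfrac12\,dz=P(\beta\psi^\dagger)=\pm P\beta+O(t|\beta|).$$
So lemma \ref{lm:q} gives the required bound on $M\setminus Z$.

The set $Z$ fills a fraction at most $16\mu^2/t^2\leq16t^2$ of each unit ball. By proposition \ref{pr:sa} and (\ref{eq:form}), the operator $\un_Z(D'-i)^{-1}$ has norm at most $Ct^{2/3}$ on $L^2$. So does its adjoint for $g_1$, which is $(D'+i)^{-1}\un_Z$. Set
$$y=\un_Z\,L'\beta,\qquad\xi=(D'+i)^{-1}y.$$
Then $\|\xi\|_{H^1}\leq C\|y\|$ and $\|\xi\|\leq Ct^{2/3}\|y\|$. Use the third point of lemma \ref{lm:ibp} for $g_1$ and then for $g_0$, with (\ref{eq:closed}). Up to errors $O\big((t^{2/3}+\eps)\|\beta\|\,\|y\|\big)$, we find
$$\|y\|_{g_1}^2=(L'\beta,y)_{g_1}\simeq(L'\beta,D'\xi)_{g_1}\simeq(\beta,\nabla\xi)_{g_1}\simeq(\beta,\nabla\xi)_{g_0}\simeq(L\beta,D\xi)_{g_0}.$$
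Hence $\|y\|\leq C\sqrt t\,\|\beta\|$ by lemma \ref{lm:q}. This gives the bound on $Z$, because $|P\beta|\leq|L\beta|+|L'\beta|+C\eps|\beta|$ by (\ref{eq:L}) and (\ref{eq:Lp}).
\end{proof}

The third estimate does not use the gauge condition.

\begin{lemma}\label{lm:weitz}
If $\eps$ is less than a universal constant, then $\|\beta\|\leq C(\|L\beta\|+\|P\beta\|)$.
\end{lemma}

\begin{proof}
Suppose first that $\beta$ is the image under $\nh$ of a smooth section with compact support in $N$. By (\ref{eq:closed}), and since the $B_j=B_{e_j}$ are Hermitian, the differential of the 2-form $(X,Y)\mapsto\la\beta(X),\beta(Y)\ra-\la\beta(Y),\beta(X)\ra$ is $-2\sum\epsilon_{jkl}\la B_j\beta_k,\beta_l\ra$ times the volume form. So
$$\int\sum_{j,k,l}\epsilon_{jkl}\la B_j\beta_k,\beta_l\ra=0.$$
By density this holds for the image of any section in $H^1$.

In the notation (\ref{eq:parts}), $B_j\beta_k=i\,e_j\times a_k+O(\eps|\beta|)$, and
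$$\sum_{j,k,l}\epsilon_{jkl}\la e_j\times a_k,a_l\ra=|\tau|^2-\sum_{k,l}a_{kl}\,\overline{a_{lk}}=|\tau|^2+|v|^2-|Q\beta|^2.$$
Thus $\|Q\beta\|^2\leq\|\tau\|^2+\|v\|^2+C\eps\|\beta\|^2$. The lemma follows, since $|\tau|+|v|\leq2|L\beta|+|P\beta|$ by (\ref{eq:L}).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of theorem \ref{tm:main}]
Take $\mu=t^2$. Lemmas \ref{lm:q}, \ref{lm:scalar} and \ref{lm:weitz} give $\|\beta\|\leq C\sqrt t\,\|\beta\|$, where $C$ is universal and does not depend on $t$. Fix a small $t$ with $C\sqrt t<1$, and then $\eps\leq t$ small enough for lemmas \ref{lm:gauge} and \ref{lm:weitz}. None of these choices depends on the cone-manifolds.

Then $\beta=0$, so $\psi$ is parallel for $\nh$ and $\det\psi$ is constant. By lemma \ref{lm:q} we have $q=0$, which means that $\det\psi=1$. So $\psi$ is an isomorphism between the two flat $\mathrm{SL}(2,\C)$-bundles, and the holonomies are conjugate.
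\end{proof}

\section{From the holonomy to the metric}

Both corollaries rest on the same remark. The holonomy of a meridian of $\Sigma$ is a non-trivial rotation, and the developing map sends the corresponding lift of the edge into its axis.

\begin{proof}[Proof of corollary \ref{cr:poly}]
By theorem \ref{tm:main}, we can choose developing maps of $M_0$ and $M_1$ with the same holonomy. Lift the interior of a cell to the universal cover of $N$. Each edge of this cell determines a meridian in $\pi_1N$, which is the same for the two structures. So the two developed images of the cell are convex polyhedra whose corresponding edges lie on the same lines. Each vertex, finite or ideal, is the only common point of two of those lines in $H^3\cup\partial_\infty H^3$. The two polyhedra have the same vertices, so they are equal.
\end{proof}

\begin{proof}[Proof of corollary \ref{cr:path}]
It is enough to treat $t$ close to a given value, say $0$. By theorem \ref{tm:main}, the holonomies form a smooth path in a single conjugation orbit. So we can choose developing maps $\mathrm{dev}_t$, smooth in $t$, with the same holonomy. Then $X_t=-(d\,\mathrm{dev}_t)^{-1}\partial_t\mathrm{dev}_t$ descends to a time-dependent vector field on $N$. Its flow lines are the paths along which $\mathrm{dev}_t$ is constant. Where it is defined, its flow from time $t$ to time $t'$ is a local isometry from $g_t$ to $g_{t'}$.

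Let $\mathcal A\subset H^3$ be the union of the countably many axes of meridians. For small $t$, choose a flow line $o_t$ which develops to a point $o\notin\mathcal A$. For almost every $u\in T_oH^3$, the segment from $o$ to $\exp_ou$ misses $\mathcal A$. It then lifts to a $g_t$-geodesic of $N$ starting from $o_t$, because the lift cannot reach $\Sigma$ and $M$ is complete. The endpoint $x_t(u)$ of this geodesic is a flow line. Since the angles are less than $2\pi$, a minimizing geodesic between regular points stays in $N$. So, for each $t$, the points $x_t(u)$ are dense in $M$.

The function $h(t)=d_{g_t}(x_t(u),x_t(u'))$ is continuous. Moving a minimizing geodesic by the flow shows that $h(t')\leq h(t)$ for all $t'$ close to any given $t$. So $h$ is constant. The map $x_0(u)\mapsto x_t(u)$ is therefore well defined and preserves distances, and it extends to an isometry from $(M,g_0)$ onto $(M,g_t)$.
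\end{proof}

\section{Concluding remarks and questions}

\subsection{The bound on the angles}

In the proof of theorems \ref{tm:main} and \ref{tm:euclid}, the inequality $\alpha\leq2\pi$ is used twice. It gives the lower curvature bound behind the universal constants of section 2, and the inequality $|\nu|\geq1/2$ in proposition \ref{pr:sa}. For larger angles, infinitesimal rigidity is known to fail \cite{Iz}.

\subsection{Large distortion}

Proposition \ref{pr:sa}, the antisymmetry of $E$, the identity (\ref{eq:key}) and the integral identity in lemma \ref{lm:weitz} hold for any two bi-Lipschitz equivalent metrics with the same angles. The smallness of $\eps$ is needed to extract signs from them. We do not know how to do this when $A$ is far from the identity, which is what separates theorem \ref{tm:main} from the holonomy version of question \ref{q:global}. The Euclidean case, where section 6 is not needed, might be a good first test.

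\begin{question}
Do two Euclidean cone metrics on the same closed pair $(M,\Sigma)$, with the same angles less than $2\pi$, always have conjugate rotational holonomies?
\end{question}

\end{document}
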